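\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\suq}{SU_q(2)}

\begin{document}

\title{Von Neumann algebras with an ergodic action of $\suq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\suq$, $0<|q|<1$, cannot act ergodically on a factor of type II or III$_0$. A factor with such an action is of type I, III$_1$ or III$_{|q|^{2/k}}$ for an integer $k\ge1$. More generally, we give an explicit list containing every von Neumann algebra with an ergodic action of $\suq$. All members of the list occur if and only if $q^2<1/2$.
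\end{abstract}

\maketitle

\section{Introduction}

This paper asks which von Neumann algebras carry an ergodic action of $\suq$. An action is ergodic when its fixed points are the scalars. For a compact group, H\o egh-Krohn, Landstad and St\o rmer \cite{HLS} showed that the algebra must be finite and injective. For $SU(2)$, Wassermann \cite{Wa} showed that it must be of type I. For a compact quantum group the invariant state only satisfies a KMS condition \cite{Bo}, and Wang \cite{Wang} found ergodic actions of universal quantum groups on factors of type III.

Much is known about the actions of $\suq$ themselves. Podle\'s \cite{Po} constructed the quantum spheres. Tomatsu \cite{To} carried Wassermann's multiplicity diagrams over to quantum groups and applied them to coideals. Bichon, De Rijdt and Vaes \cite{BDV} found actions with large multiplicities, and pointed out that the associated operator algebras were not well understood. De Commer and Yamashita \cite{DY1,DY2} classified all ergodic actions by weighted graphs, and studied the $K$-theory and the type I property of the $C^*$-algebras. Their classification describes the algebras by generators and relations, which leaves the centre and the type of the weak closure to be found.

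The closest general result on this question is due to Pinzari \cite{Pi}. If the action is nontrivial and both the algebra and the centralizer of the invariant state are factors, she shows that the type is III$_\kappa$ with $\kappa\ge|q|^{2r}$, where $r/2$ is the least nonzero spin in the spectrum. The assumption on the centralizer already fails for the standard Podle\'s sphere.

We assume only ergodicity. Let $R_k$, $k=1,2,\dots$, be the injective factor of type III$_{|q|^{2/k}}$, and let $R_\infty$ be that of type III$_1$. Our results are as follows.

\smallskip
(1) The case $0<|q|<1$ (Theorem \ref{main}). A von Neumann algebra with an ergodic action of $\suq$ is isomorphic to one of
\begin{equation}\label{list}
\begin{gathered}
M_n(\C),\qquad L^\infty(\T)\otimes B(\ell^2),\\
\big(\ell^\infty(I)\otimes B(\ell^2)\big)\oplus\bigoplus_{1\le k\le\infty}A_k\otimes R_k .
\end{gathered}
\end{equation}
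Here $I$ is a countable set and each $A_k$ is abelian with separable predual. Some, but not all, of the summands may be zero.

(2) The case $q^2<1/2$ (Theorem \ref{exist}). Every algebra in \eqref{list} occurs. Thus the factors that occur are exactly the separable factors of type I and the $R_k$, $1\le k\le\infty$.

(3) The case $q^2\ge1/2$ (Theorem \ref{exist}). The algebra $\C^3\otimes B(\ell^2)$ does not occur, so the bound in (2) is sharp.

\smallskip
By (1), Wassermann's theorem survives the deformation in this form: a semifinite algebra with an ergodic action of $\suq$ is of type I. For $q^2\ge1/2$ we describe the algebra of each action in terms of its graph, but we do not give a closed list of those members of \eqref{list} that occur.

In Section 2 we recall the description by graphs. In Section 3 we show that the generators at one vertex usually span a type I algebra, and we compute its graded dimensions. In Section 4 we join these algebras into a Markov chain on the edges. Section 5 proves (1), and Section 6 proves (2) and (3).

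\section{Preliminaries}

Fix a real number $q$ with $0<|q|<1$, and put $\la=q^2$ and $G=\suq$. The fundamental unitary of $G$ is
$U=\big(\begin{smallmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{smallmatrix}\big)$.
The Haar state $h$ satisfies
\[
h(\gamma^*\gamma)=h(\gamma\gamma^*)=h(\alpha\alpha^*)=\frac1{1+\la},\qquad h(\alpha^*\alpha)=\frac{\la}{1+\la}.
\]
We use left actions $\beta:M\to L^\infty(G)\otimes M$. This is no restriction, since the automorphism $\alpha\mapsto\alpha$, $\gamma\mapsto\gamma^*$ reverses the coproduct.

If $\beta$ is ergodic, then $(h\otimes\mathrm{id})\beta$ is a faithful normal state. The spectral subspaces are finite dimensional \cite{Bo}, and their sum is a weakly dense $*$-algebra, the \emph{spectral subalgebra}. Its norm closure is nuclear, because $G$ has a faithful Haar state and a bounded counit \cite{DLRZ}. Hence $M$ is injective and has separable predual.

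\begin{defn}
A \emph{$q$-graph} $\Gamma$ is a connected countable oriented graph $(V,E)$ with the following data. An edge $e$ goes from $e^-$ to $e^+$, and $E_v=\{e\mid e^-=v\}$. There is an involution $e\mapsto\bar e$ that reverses edges, and there are real numbers $a_e$ with $a_ea_{\bar e}=-q$. The \emph{weights} $\mu_e=a_e^2$ satisfy
\begin{equation}\label{fair}
\mu_e\mu_{\bar e}=\la,\qquad \sum_{e\in E_v}\mu_e=1+\la\quad(v\in V).
\end{equation}
\end{defn}

In the language of \cite{DY2}, $\mu_e/|q|$ is a fair and balanced cost. If no edge equals its reverse, every positive solution of \eqref{fair} comes from suitable $a_e$. Note that $\mu_e\ge\la/(1+\la)>\la/2$, so each degree $|E_v|$ is finite.

The following is the theorem of De Commer and Yamashita in our normalization. See \cite{DY1} and \cite[Sections 2 and 5]{DY2}.

\begin{thm}\label{DY}
To a $q$-graph is attached a $*$-algebra $\cA$, generated by nonzero orthogonal projections $p_v$ and elements $s_e\in p_{e^-}\cA p_{e^+}$, with the following properties. Put $s'_e=a_es_{\bar e}^*$.
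\begin{enumerate}
\item For each $v$, the matrix with columns $\binom{s'_e}{s_e}$, $e\in E_v$, is unitary:
\begin{gather}
\sum_{e\in E_v}s_es_e^*=\sum_{e\in E_v}s'_es_e'^{*}=p_v,\qquad\sum_{e\in E_v}s_es_e'^{*}=0,\label{row}\\
s_e^*s_f+s_e'^{*}s'_f=\delta_{e,f}\,p_{e^+}\qquad(e,f\in E_v).\label{col}
\end{gather}
\item An action $\beta$ of $G$ fixes the $p_v$ and multiplies each column by $U$. The $p_v$ span the fixed points, and the $s_e,s'_e$ span the spectral subspace of spin $1/2$. The invariant functional $\vp$ with $\vp(p_v)=1$ for all $v$ is positive and faithful.
\item Each $p_v\cA p_v$ is the spectral subalgebra of an ergodic action, and every ergodic action of $G$ arises in this way.
\end{enumerate}
\end{thm}

The maximal torus of $G$ gives a $\vp$-preserving circle action for which $s_e$ has \emph{degree} $1$. From $\beta(s_e)=\gamma\otimes s'_e+\alpha^*\otimes s_e$ and \eqref{col} we get
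\[
\vp(s_f^*s_e)=\frac{\delta_{e,f}}{1+\la},\qquad\vp(s_es_f^*)=\frac{\delta_{e,f}\,\mu_e}{1+\la}.
\]
Hence $\vp(s_eb)=\mu_e\vp(bs_e)$ for all $b\in\cA$, since both sides depend only on the component of $b$ of spin $1/2$ and degree $-1$. So $\vp$ extends to a faithful normal semifinite weight on the weak closure $\cM$ of $\cA$ in the GNS representation, with modular group
\[
\sigma_t(p_v)=p_v,\qquad\sigma_t(s_e)=\mu_e^{it}s_e .
\]

The algebras to be determined are the corners $M=p_v\cM p_v$. By \eqref{col}, $p_{e^+}$ is subequivalent to $p_{e^-}\oplus p_{e^-}$. Therefore every $p_v$ has central support $1$, and if one of them is properly infinite, then all are.

\section{Elementary results for edges and vertices}

Fix $v\in V$. In this section we write $1$ for $p_v$. For $e\in E_v$ put
\[
x_e=s_es_e^*,\qquad y_e=s'_es_e'^{*}=\mu_e-\la x_e,\qquad c_e=s_es_e'^{*}.
\]
The formula for $y_e$ is \eqref{col} for the edge $\bar e$. The matrices
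$\big(\begin{smallmatrix}x_e&c_e\\ c_e^*&y_e\end{smallmatrix}\big)$
are orthogonal projections with sum $1$. In particular, for $e,f\in E_v$,
\begin{equation}\label{proj}
\begin{gathered}
c_ec_e^*=x_e(1-x_e),\\
x_ec_f=\delta_{e,f}c_e-c_ey_f,\qquad c_e^*c_f=\delta_{e,f}y_e-y_ey_f .
\end{gathered}
\end{equation}

Let $\pi_e$ and $\kappa_e$ be the spectral projections of $x_e$ at $1$ and $0$. Let $\ep_e$ be the support of $y_e$, and let $u_e$ be the polar part of $c_e$. Then $\sigma_t(u_e)=\la^{it}u_e$, and \eqref{proj} gives
\begin{equation}\label{polar}
u_eu_e^*=1-\pi_e-\kappa_e,\qquad u_e^*u_e=1_{(0,1)}(y_e),\qquad x_eu_e=u_e(1-y_e).
\end{equation}
Since $s_e^*s_e=p_{e^+}-\mu_ex_{\bar e}$, the element
\[
w_e=\pi_es_e=s_e\kappa_{\bar e}
\]
is a partial isometry from $\kappa_{\bar e}$ onto $\pi_e$. Let $C_e$ be the von Neumann algebra generated by $x_e,y_e,c_e$, and let $B_v$ be generated by all $C_e$, $e\in E_v$.

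\begin{defn}
An edge $e$ is \emph{large} if $\mu_e>\la$, and \emph{small} otherwise.
\end{defn}

The algebra $C_e$ is a representation of a Podle\'s sphere. The next lemma is the usual analysis of these representations \cite{Po}.

\begin{lem}\label{edge}
Let $e\in E_v$.
\begin{enumerate}
\item $\sum_{n\ge0}u_e^n(\pi_e+\kappa_e)u_e^{*n}=1$.
\item If $e$ is large, then $\ep_e=1$ and $\vp(\pi_e)=\mu_e-\la$.
\item If $e$ is small, then $\pi_e=0$ and $C_e$ is a factor of type $\mathrm{I}_m$, $2\le m\le\infty$, with matrix units $u_e^i\kappa_eu_e^{*j}$, $0\le i,j<m$. We have $m=\infty$ exactly when $\mu_e=\la$, and then $\ep_e=1$. If $m<\infty$, then $1-\ep_e$ is the last diagonal unit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sum telescopes by \eqref{polar}, and $\vp(u_e^nu_e^{*n})\le\la^n$.

(2) The polar part of $s_{\bar e}$ maps $\ep_e$ onto $p_{e^+}-\kappa_{\bar e}$. The KMS condition for it and for $w_e$ gives
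\begin{equation}\label{mass}
\vp(\pi_e)=\mu_e\vp(\kappa_{\bar e})=\mu_e-\la\vp(\ep_e).
\end{equation}
If $e$ is large, then $y_e\ge\mu_e-\la>0$, so $\ep_e=1$.

(3) If $\mu_e<\la$, then $y_e\ge0$ forces $\|x_e\|<1$. If $\mu_e=\la$, then $\ep_e=1-\pi_e$, and \eqref{mass} gives $\vp(\pi_e)=\la\vp(\pi_e)$. So $\pi_e=0$ in both cases, and $\kappa_e\ne0$ by (1).

Put $t_0=0$ and $t_{n+1}=1-\mu_e+\la t_n$. This sequence increases strictly to $(1-\mu_e)/(1-\la)$. By \eqref{polar}, $x_e=t_n$ and $y_e=1-t_{n+1}$ on the range of $u_e^n\kappa_e$. If this range is nonzero, then $t_{n+1}\le1$. The operator $u_e$ is isometric on it when $t_{n+1}<1$, and zero when $t_{n+1}=1$. Let $m$ be the index with $t_m=1$, or $\infty$ if there is none. Together with (1), this proves the assertions.
\end{proof}

For small $e$ we write $m_e$ for this number $m$. For large $e$ we put $m_e=\infty$.

\begin{lem}\label{arm}
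If $e$ is small, then $E_{e^+}$ consists of the large edge $\bar e$ and at most one small edge. Moreover:
\begin{enumerate}
\item If $\mu_e<\la$, no infinite non-backtracking path begins with $e$.
\item If all edges in $E_v$ are small, then $\Gamma$ is a tree made of finitely many arms issuing from $v$, and all outward edges are small.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mu_{\bar e}\ge1$, so the other edges at $e^+$ have total weight at most $\la$. Each weight exceeds $\la/2$, so there is at most one such edge $e'$. It satisfies $\la-\mu_{e'}=(\la-\mu_e)/\mu_e$. Along a path as in (1), the numbers $\la-\mu$ would thus grow geometrically, which is impossible.

For (2), follow the small edges from $v$. Each vertex reached has exactly one large edge, which leads back to its predecessor, while $v$ has none. So these paths never meet themselves or each other.
\end{proof}

We call $\Gamma$ a \emph{star} in case (2). With the convention $z^\infty=0$, define
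\[
D_v(z)=1+z-z\sum_{e\in E_v}\frac{1-z^{m_e-1}}{1-z^{m_e}} .
\]

\begin{prop}\label{vertex}
Assume that $E_v$ contains a large edge.
\begin{enumerate}
\item For large $f\in E_v$, the projection $\pi_f$ is minimal in $B_v$. The central supports of these projections are orthogonal and have sum $1$.
\item The Hilbert space $K_f=B_v\pi_f$ is the orthogonal sum of finite dimensional spaces $K_f^n$, $n\ge0$, which are invariant under all $x_e$. The elements of $K_f^n$ have degree $2n$, and $\sigma_t$ multiplies them by $\la^{int}$.
\item Let $e$ be large with $e^+=v$, and put $K^n_{e,f}=\kappa_{\bar e}K_f^n$. Then
\begin{equation}\label{series}
k_{e,f}(z):=\sum_{n\ge0}(\dim K_{e,f}^n)\,z^n=\frac{1-z}{(1-z^{m_{\bar e}})D_v(z)}-\delta_{f,\bar e}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_f^n$ be the span of the elements $c_{e_1}\cdots c_{e_n}\pi_f$, $e_i\in E_v$. Since $\sum_gx_g=1$, we have $x_g\pi_f=\delta_{g,f}\pi_f$, and hence $c_g^*\pi_f=0$. Induction with \eqref{proj} gives $x_gK_f^n\subset K_f^n$ and $c_g^*K_f^n\subset K_f^{n-1}$. Also $\pi_gK_f^n=0$ for $n\ge1$. It follows that $\pi_gB_v\pi_f=\delta_{g,f}\C\pi_f$. This proves (2), and all of (1) except that the sum is $1$.

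The rest is a twisted version of the trace count on eigenvector matrices in \cite[Section 3]{To}. Let $0<z<1$, and let $\psi$ be a normal positive functional on $B_v$ with $\psi(u_gb)=z\psi(bu_g)$ for all $g\in E_v$ and $b\in B_v$. By \eqref{polar},
\[
x_g-\pi_g=u_g(1-y_g)u_g^*,\qquad (1-y_g)u_g^*u_g=\ep_g-y_g .
\]
These identities and Lemma \ref{edge} give
\begin{equation}\label{twist}
\psi(x_g-\pi_g)=z\,\psi(\ep_g-y_g),\qquad\psi(\ep_g)=\frac{1-z^{m_g-1}}{1-z^{m_g}}\,\psi(1).
\end{equation}
Summing over $g$ and using $\sum x_g=\sum y_g=1$, we obtain
\begin{equation}\label{count}
\sum_{g\in E_v}\psi(\pi_g)=D_v(z)\,\psi(1).
\end{equation}
The choice $\psi=\vp$ shows that $D_v(\la)>0$. If $Q$ is a central projection of $B_v$ orthogonal to all $\pi_f$, the choice $\psi=\vp(Q\,\cdot)$ then shows that $Q=0$. This completes (1).

For (3), let $N$ be the operator on $K_f$ that equals $n$ on $K_f^n$. Take $\psi=\mathrm{Tr}_{K_f}(z^N\,\cdot)$ with $z<1/|E_v|$. It is bounded, and it satisfies the hypothesis because $u_gK_f^n\subset K_f^{n+1}$. Since $\psi(\pi_g)=\delta_{g,f}$, equation \eqref{count} gives $\psi(1)=1/D_v(z)$. As $e$ is large, $y_{\bar e}\le\mu_{\bar e}<1$, so $u_{\bar e}^*u_{\bar e}=\ep_{\bar e}$. Hence $\psi(\kappa_{\bar e}+\pi_{\bar e})=\psi(1)-z\psi(\ep_{\bar e})$, and \eqref{series} follows from \eqref{twist}.
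\end{proof}

\begin{defn}
A large edge $e$ is \emph{forced} if $e^+$ has degree two, or if $e^+$ has degree three and $m_g=2$ for both $g\in E_{e^+}\setminus\{\bar e\}$.
\end{defn}

The next lemma is what excludes the types II and III$_0$.

\begin{lem}\label{mono}
Let $e$ be large, and assume that $E_{e^+}$ contains a large edge.
\begin{enumerate}
\item If $e$ is forced, exactly one space $K^n_{e,f}$ is nonzero, and it has dimension one. For degree two it has $f\ne\bar e$ and $n=0$. For degree three it has $f=\bar e$ and $n=1$.
\item If $e$ is not forced, then $\dim K_{e,f}^n\le\dim K_{e,f}^{n+1}$ for all $f$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=e^+$ have degree $d$. Since $\mu_{\bar e}<1$, we have $d\ge2$. If $E_v=\{\bar e,f\}$, then $f$ is large and $x_f=1-x_{\bar e}$. So $\kappa_{\bar e}=\pi_f$, which settles $d=2$.

If the numbers $m_g$, $g\in E_v$, are $(2,2,\infty)$, there is just one large edge $f$, and $D_v(z)=(1-z)/(1+z)$. By \eqref{series}, $k_{e,f}(z)=z$ if $\bar e=f$, and $k_{e,f}(z)=1/(1-z)$ otherwise.

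In all remaining cases $\sum_g1/m_g<d-2$, because one $m_g$ is infinite and the others are at least $2$. We have $D_v(z)=1+z-d+\sum_g(1-z)/(1-z^{m_g})$, and therefore
\[
\frac{D_v(z)}{(1-z)^2}=1+\sum_{n\ge1}\Big(1-(d-2)n+\sum_{g\in E_v}\lfloor n/m_g\rfloor\Big)z^n .
\]
The coefficients for $n\ge1$ are integers smaller than $1$, hence nonpositive. So $(1-z)^2/D_v(z)$ has constant term $1$ and nonnegative coefficients. By \eqref{series}, $(1-z)k_{e,f}(z)$ has nonnegative coefficients.
\end{proof}

\section{The Markov chain of an ergodic action}

In this section $\Gamma$ is not a star, so Proposition \ref{vertex} applies at every vertex. We construct Cuntz--Krieger generators for a full corner of $\cM$. Generators of this kind were found for $C(\suq)$ and the quantum spheres by Hong and Szyma\'nski \cite{HS}.

Let $S$ be the set of large edges, and put $b_e=\mu_e-\la$ for $e\in S$. For $e,f\in S$ with $e^+=f^-$, choose an orthonormal basis of each $K^n_{e,f}$. We regard a basis vector $\xi$ as an \emph{arrow} from $e$ to $f$ of \emph{level} $n$, and put
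\[
T_\xi=w_e\xi,\qquad\omega(\xi)=\mu_e\la^n .
\]
Then $T_\xi$ has degree $2n+1$, and
\begin{equation}\label{CK}
T_\xi^*T_{\xi'}=\delta_{\xi,\xi'}\pi_f,\qquad\sum_{\xi\text{ from }e}T_\xi T_\xi^*=\pi_e,\qquad\sigma_t(T_\xi)=\omega(\xi)^{it}T_\xi .
\end{equation}
Applying $\vp$ to the sum, we see that the numbers $\omega(\xi)b_f/b_e$ are the transition probabilities of a Markov chain on $S$.

Extend $T$ and $\omega$ multiplicatively to finite paths of arrows. Let $\Omega$ be the space of infinite paths of arrows. Let $\mathbb{P}_e$ be the law of the chain started at $e$, and put $\nu=\sum_eb_e\mathbb{P}_e$. Prefixing a finite path $\tau$ multiplies $\nu$ by $\omega(\tau)$. So $\nu$ is quasi-invariant for the groupoid
\[
\cG=\{(\tau\bx,\ |\tau|-|\eta|,\ \eta\bx)\mid\bx\in\Omega\},
\]
with Radon--Nikodym cocycle $\omega(\tau)/\omega(\eta)$. We write $L(\cG,\nu)$ for its von Neumann algebra.

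\begin{prop}\label{model}
The projection $\pi=\sum_{e\in S}\pi_e$ has central support $1$ in $\cM$, and $\pi\cM\pi\cong L(\cG,\nu)$.
\end{prop}

\begin{proof}
Let $\cN\subset\cM$ be generated by all $B_v$ and all $w_e$. We first show that $\cN=\cM$. Fix $e\in E$ and put $L=\C s_e+\C s'_e$. Then $LL^*$ generates $C_e$, and $L^*L\subset C_{\bar e}$. Hence
\[
J=\{b\in C_e\mid bL\subset\cN\}
\]
is a weakly closed two-sided ideal of $C_e$. It contains $\pi_e$ and $\kappa_e$, because
\[
\pi_es_e=w_e,\qquad\pi_es'_e=w_e(s_e^*s'_e),\qquad\kappa_es_e=0,\qquad\kappa_es'_e=a_ew_{\bar e}^* .
\]
By Lemma \ref{edge}(1), $J=C_e$, and so $s_e\in\cN$.

Choose an orthonormal basis of each $K_f$ that contains $\pi_f$. By Proposition \ref{vertex}, the union of these bases satisfies $\sum_\zeta\zeta\zeta^*=1$. Thus $\pi$ has central support $1$, and $\pi\cM\pi$ is generated by the elements $\zeta^*b\zeta'$ with $b\in B_v$ or $b=w_e$. For $b\in B_v$ these are multiples of the $\pi_f$. For $b=w_e$ they vanish unless $\zeta=\pi_e$, and $w_e\zeta'=w_e\kappa_{\bar e}\zeta'$ lies in the closed span of the $T_\xi$. So the $T_\xi$ generate $\pi\cM\pi$.

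By \eqref{CK}, the elements $T_\tau T_\eta^*$ span a weakly dense $*$-subalgebra, and $\vp(T_\tau T_\eta^*)=\omega(\tau)\vp(T_\eta^*T_\tau)$. For $\tau\ne\eta$, the element $T_\eta^*T_\tau$ is zero or has nonzero degree, so this number vanishes. For $\tau=\eta$ it is the $\nu$-measure of the cylinder of $\tau$. The canonical generators of $L(\cG,\nu)$ satisfy the same relations and have the same moments for the canonical faithful weight. The two GNS representations therefore give the isomorphism.
\end{proof}

On an invariant set where $\cG$ has trivial isotropy, the following standard description applies \cite{FM,CT}. The centre consists of the invariant functions on that set. The flow of weights is translation in $\theta\in\R$ on the bounded measurable functions $F$ with
\begin{equation}\label{inv}
F(\xi\bx,\theta)=F(\bx,\theta+\log\omega(\xi))\quad\text{almost everywhere.}
\end{equation}
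We find periods of this flow by a martingale argument familiar from zero-two laws.

\begin{lem}\label{period}
Let $r,c>0$ and $A\subset S$. Suppose that for each $e\in A$ there are integers $j,j'\ge1$, a set of $j$-step paths from $e$ of total probability at least $c$, and an injection $\tau\mapsto\tau'$ of this set into the $j'$-step paths from $e$, such that $\tau'$ has the same endpoint as $\tau$ and $\omega(\tau')=r\omega(\tau)$. Then every bounded solution of \eqref{inv} satisfies
\[
F(\bx,\theta+\log r)=F(\bx,\theta)
\]
almost everywhere on the set where $\bx$ visits $A$ infinitely often.
\end{lem}

\begin{proof}
Put $g(e,\theta)=\int F(\bx,\theta)\,d\mathbb{P}_e(\bx)$. For $\bx=\xi_1\xi_2\cdots$, let $e_n$ be the state after $n$ steps, and put $\theta_n=\theta+\log\omega(\xi_1\cdots\xi_n)$. Let $\mathbb{E}_n$ denote conditioning on the first $n$ steps. For almost every $\theta$, we have $g(e_n,\theta_n)=\mathbb{E}_nF(\cdot,\theta)$, which converges almost surely to $F(\bx,\theta)$. The conditional variances tend to zero almost surely, and hence so does
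\[
\Delta_n(\theta)=\mathbb{E}_n|F(\cdot,\theta)-g(e_n,\theta_n)| .
\]

Suppose that $e_n\in A$, and let $\tau$ be one of the given paths, with endpoint $f$. The number
\[
g(f,\theta_n+\log r+\log\omega(\tau))=g(f,\theta_n+\log\omega(\tau'))
\]
is the value of the martingale for $\theta+\log r$ after the continuation $\tau$. It is also the value of the martingale for $\theta$ after $\tau'$. The probability of $\tau'$ is $r$ times that of $\tau$. Averaging the triangle inequality over $\tau$ gives
\[
c\,|g(e_n,\theta_n+\log r)-g(e_n,\theta_n)|\le\Delta_n(\theta+\log r)+r^{-1}\Delta_n(\theta).
\]
Now let $n\to\infty$ along the visits to $A$.
\end{proof}

\section{Classification of the algebras: $0<|q|<1$ case}

\begin{thm}\label{main}
If $\suq$ acts ergodically on a von Neumann algebra $M$, then $M$ is isomorphic to one of the algebras in \eqref{list}.
\end{thm}

Let $\Gamma$ be a $q$-graph for the action. We divide the proof into two cases.

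\medskip
(I) \emph{$\Gamma$ is not a star.} Let $\Omega_0$ be the set of paths whose states are eventually all forced, and let $\Omega_1$ be its complement. Both sets are invariant. By Proposition \ref{model} they give a decomposition $\cM=\cM_0\oplus\cM_1$.

We start with $\cM_1$. Let $e$ be a state that is not forced. Lemma \ref{mono} gives an injection $\xi\mapsto\xi'$ on the arrows from $e$ which preserves endpoints and satisfies $\omega(\xi')=\la\omega(\xi)$. In particular each of these arrows has probability at most $1/(1+\la)$. So $\nu$ has no atoms in $\Omega_1$. There are only countably many eventually periodic paths, so the isotropy is trivial almost everywhere on $\Omega_1$.

Apply Lemma \ref{period} with $r=\la$, $c=1$ and $A$ the set of states that are not forced. It shows that the flow of weights of $\cM_1$ is trivial at time $\log\la$. Hence almost every factor in the central decomposition of $\cM_1$ has a flow that is trivial or has minimal period $|\log\la|/k$ for some integer $k\ge1$. Such a factor is of type III$_1$ or III$_{\la^{1/k}}$. The injective factors of these types are unique \cite{Co76,Ha}. So the part of $M$ in $\cM_1$ has the form $\bigoplus_kA_k\otimes R_k$.

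Next we treat $\cM_0$. By Lemma \ref{mono}(1), the set $\Omega_0$ is countable and consists of atoms. An orbit with trivial isotropy contributes a type I factor.

Suppose that an orbit has nontrivial isotropy. Then there is a closed path $\tau$ of forced states. It has probability one, so $\omega(\tau)=1$. If $\mu_e\le1$, then the next state $f$ also has $\mu_f\le1$: either $f=\bar e$, or $\mu_f=1+\la-\mu_{\bar e}$. So the weights along $\tau$ are all greater than $1$ or all at most $1$.

In the first case no step has $f=\bar e$, so all levels are zero and $\omega(\tau)>1$, a contradiction. In the second case $\omega(\tau)=1$ forces all weights to be $1$ and all levels to be $0$. Then every vertex on $\tau$ has degree two, $\Gamma$ is a cycle, and $S$ consists of the states of $\tau$. So $\Omega$ is a single finite orbit with isotropy $\Z$, and $\cM$ is of type I with centre $L^\infty(\T)$.

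It remains to find the size of the type I summands of $M$. Suppose that some edge has $\la\le\mu_e<1$, as happens for the cycle. Then $u_e$ is an isometry whose powers have ranges decreasing to zero, so all $p_v$ are properly infinite. Thus $M$ is of the second or third kind in \eqref{list}.

If there is no such edge, then every large edge has weight greater than $1$, and every small edge has weight less than $\la$. By Lemma \ref{arm}, $\Gamma$ is a half-line whose large edges point outward. So $\Omega$ is one orbit with trivial isotropy, and $\cM$ is a type I factor in which the $\pi_f$ are minimal. At each vertex $1/D_v(z)$ is a polynomial. By the proof of Proposition \ref{vertex} this is the graded dimension of $K_f$, so $p_v$ has finite rank. Thus $M$ is a matrix algebra.

\medskip
(II) \emph{$\Gamma$ is a star.} We show that $\cM$ is a factor of type III$_\la$, so that $M\cong R_1$.

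The algebra $\cA$ is spanned by the $p_v$ and by \emph{words}. A word is a product along a path $e_1\cdots e_l$ in $\Gamma$ whose $i$-th letter is $s_{e_i}$ or $s'_{e_i}$. Since $\Gamma$ is a tree, a closed path has even length $2j$, and the product of its weights is $\la^j$. Hence, on $p_v\cM p_v$, the modular group multiplies elements of degree $2n$ by $\la^{int}$, and there are no odd degrees. At the centre of the star, the $c_e$ are nonzero elements of degree $2$.

If the centralizer of a faithful normal state is a factor, then so is the algebra, and its Connes invariant $S$ equals the spectrum of the modular operator \cite[Corollaire 3.2.7]{Co73}. So it suffices to prove that the degree zero part of $p_v\cM p_v$ is a factor.

Realize the crossed product of $\cM$ by the circle action as the $\Z\times\Z$ matrices whose $(n,n')$ entry has degree $n'-n$. The degree zero part of $p_v\cM p_v$ is a corner of it. A central element of the crossed product is diagonal. Its entries $Z_n$ are uniformly bounded, have degree zero, commute with the $p_v$, and satisfy $Z_ns_e=s_eZ_{n+1}$. We must show that $Z_0p_v\in\C p_v$.

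Put $\psi_n=\vp(Z_n\,\cdot)$ on $\cA$, and $g_n(v)=\psi_n(p_v)$. Then
\begin{equation}\label{shift}
\psi_n(s_eb)=\mu_e\psi_{n+1}(bs_e)\qquad(b\in\cA).
\end{equation}
With \eqref{col} this gives $\mu_eg_{n+1}(e^+)=\psi_n(x_e)+\la\psi_{n+2}(y_e)$. Summing over $E_v$, we get
\begin{equation}\label{wave}
(1+\la)Pg_{n+1}=g_n+\la g_{n+2},\qquad(Pg)(v):=\sum_{e\in E_v}\frac{\mu_e\,g(e^+)}{1+\la}.
\end{equation}

Choose a positive measure $\mathfrak m$ on $V$ with $\mathfrak m(e^-)\mu_e=\mathfrak m(e^+)\mu_{\bar e}$. It is finite, because $\mathfrak m(e^+)\le\la\,\mathfrak m(e^-)$ for outward edges. So $(g_n)_{n\in\Z}$ is bounded in $L^2(V,\mathfrak m)$, where $P$ is a self-adjoint contraction.

For $|z|=1$, the number $(z^{-1}+\la z)/(1+\la)$ is real only at $z=\pm1$, where it equals $\pm1$. Consider the spectral subspace of $P$ for a compact subset of $(-1,1)$. There $1-(1+\la)zP+\la z^2$ has a holomorphic inverse near the unit circle. Substituting the shift in $n$ into its Laurent series shows that \eqref{wave} has no nonzero bounded solution in that subspace.

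The eigenspaces of $P$ for $1$ and $-1$ are spanned by $1$ and by the parity function $\chi$ of the tree. Solving \eqref{wave} on them, and using boundedness, we get $g_n=\gamma_++(-1)^n\gamma_-\chi$ with constants $\gamma_\pm$. Subtract $\gamma_++(-1)^n\gamma_-\sum_v\chi(v)p_v$ from $Z_n$. We may then assume that all $g_n$ vanish, and we claim that all $Z_n$ vanish.

We prove by induction on the length that every $\psi_n$ vanishes on words. Only words of degree zero along closed paths need attention. Equation \eqref{col} for the pair $\bar e,f$ reads
\[
s'_es_f=q\,s_es'_f+\delta_{f,\bar e}\,a_ep_{e^-}.
\]
So, modulo shorter words, it is enough to treat
\[
W(e_1,\dots,e_{2j})=s_{e_1}\cdots s_{e_j}s'_{e_{j+1}}\cdots s'_{e_{2j}},\qquad j\ge1 .
\]
Move the first letter to the end by \eqref{shift}, and restore the order by the relation above. This gives
\[
\psi_n(W(e_1,\dots,e_{2j}))=\mu_{e_1}q^j\,\psi_{n+1}(W(e_2,\dots,e_{2j},e_1)).
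\]
After $2j$ such moves we obtain $\psi_n(W)=\la^{j+j^2}\psi_{n+2j}(W)$. The sequence $\psi_n(W)$ is bounded, so it is zero. By faithfulness, $Z_n=0$. This completes the proof of Theorem \ref{main}. \qed

\section{Existence of the actions: $q^2<1/2$ case}

\begin{thm}\label{exist}
If $q^2<1/2$, every algebra in \eqref{list} carries an ergodic action of $\suq$. If $q^2\ge1/2$, the algebra $\C^3\otimes B(\ell^2)$ carries none.
\end{thm}

We begin with the second assertion. Suppose that $M\cong\C^3\otimes B(\ell^2)$. By Section 5, $\Gamma$ is not a star and $\Omega_0$ consists of three orbits with trivial isotropy. A path of forced states that turns back twice is periodic. So each of these orbits eventually runs out along a ray of vertices of degree two, and the three rays define different ends of $\Gamma$.

A subtree joining their tails has a vertex $v$ at which three distinct edges begin infinite non-backtracking paths. By Lemma \ref{arm}(1), these edges have weight at least $\la$. Since $E_v$ contains a large edge, we get $1+\la>3\la$, that is, $\la<1/2$.

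Now assume $\la<1/2$. Matrix algebras carry the adjoint actions of the irreducible representations, and $L^\infty(G)\cong L^\infty(\T)\otimes B(\ell^2)$ carries the translation action. Every other member of \eqref{list} is a countable direct sum of \emph{blocks}
\[
B(\ell^2),\qquad R_k,\qquad L^\infty[0,1]\otimes R_k\qquad(1\le k\le\infty).
\]
We construct a $q$-graph for any given family of blocks. All its vertices will have degree two or three, and all its weights will lie in $(\la,1)$. Thus every edge is large and every $p_v$ is properly infinite.

\medskip
(I) \emph{Chains.} For $\la<\mu<1$ put $\rho(\mu)=(\mu-\la)/(1-\mu)$. Then
\[
\rho(\la/\mu)=\la/\rho(\mu),\qquad\rho(1+\la-\la/\mu)=\rho(\mu)/\la .
\]
So an edge with parameter $\rho$ can be prolonged through vertices of degree two to a chain of any length $l$, keeping \eqref{fair}. The reverse of the last edge has parameter $\la^l/\rho$, so its weight tends to $\la$ as $l\to\infty$. The $i$-th edge has parameter $\rho_i=\la^{1-i}\rho$ and weight $\la(1+\rho_{i+1})/(1+\rho_i)$. The product of the $l$ weights is therefore $(\la^l+\rho)/(1+\rho)$.

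\medskip
(II) \emph{Lollipops.} Put $d_k=1/k$ for finite $k$, and $d_\infty=\sqrt2$. Let $\Lambda_k$ be the group generated by $\la$ and $\la^{d_k}$. For a large even $l$, put
\[
r=\la^{l/2+d_k},\qquad\rho=\frac{r-\la^l}{1-r}.
\]
Close up the chain of length $l$ and initial parameter $\rho$ at a vertex $o$. The product of the weights around this cycle is $r$.

As $l\to\infty$, both $\rho$ and $\la^l/\rho$ tend to $0$. So the weight left for a third edge at $o$ tends to $1-\la$, which lies in $(\la,1)$ because $\la<1/2$. Prolong this third edge to a stem so long that the edge $f$ entering the stem from its free end has $b_f<(1-2\la)/2$.

We fix one such graph for each $k$ and call it the \emph{$k$-lollipop}. The product of the weights along any closed path in it belongs to $\Lambda_k$.

\medskip
(III) \emph{The graph.} We build a rooted tree from chains and \emph{junctions}. A junction has one backward edge. It is a \emph{fork} if it has two forward edges. It is a \emph{$k$-junction} if it has one forward edge and is the free end of a copy of the $k$-lollipop.

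To each block we assign a branch:
\begin{itemize}
\item for $B(\ell^2)$, an infinite chain without junctions;
\item for $R_k$, an infinite sequence of $k$-junctions;
\item for $L^\infty[0,1]\otimes R_k$, an infinite binary tree along each of whose rays forks and $k$-junctions alternate.
\end{itemize}
These branches are split off one after another by forks along a spine. If there are finitely many blocks, the spine itself continues as the last branch. The spine begins with the third edge at the vertex $o$ of one more cycle as in (II).

We choose the weights outward from the root. At a junction, \eqref{fair} says that the three numbers $b_f$ have sum $1-2\la$. By (I), we can make the preceding chain so long that the backward edge $g$ has $b_g$ as small as we like. We require $b_g<(1-2\la)/4$, and divide what remains equally among the forward edges.

At a vertex of degree three we have $D_v(z)=1-2z$, and so
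\begin{equation}\label{three}
k_{e,f}(z)=\frac{1-z}{1-2z}\quad(f\ne\bar e),\qquad k_{e,\bar e}(z)=\frac z{1-2z}.
\end{equation}
The probability of passing from $e$ to $f$ is proportional to $k_{e,f}(\la)b_f$. It thus lies between two positive multiples of $b_f$, with constants depending only on $\la$.

The Markov chain leaves each lollipop almost surely. So, on arrival at a junction, the probability that the next departure along the tree is backward is at most a constant times $b_g$. We choose the chains so that this probability is at most $2^{-n-1}$ at a junction of depth $n\ge1$. From any junction, the probability of never again departing backward is then at least $1/2$. Hence almost every path makes finitely many backward departures, and converges to an end of the tree.

\medskip
(IV) \emph{The centre.} As $\Gamma$ is not a cycle, the isotropy is trivial almost everywhere. The centre of $\cM$ is therefore the algebra of invariant functions on $\Omega$.

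Such a function $F$ is the almost sure limit of $g(e_n)$, where $g(e)=\int F\,d\mathbb{P}_e$. A path passes through all but finitely many forward edges of the ray to its limit end. So $F$ depends only on that end. Conversely, the limit end is invariant.

The ends of each branch have positive total probability. An end whose ray contains infinitely many forks has probability zero. Indeed, after the last backward departure, each fork sends the path in a prescribed forward direction with probability at most $1/2$. Hence the end of an infinite spine is negligible, and the measure on the ends of a binary branch is diffuse. So $\cM$ has one summand for each block, with centre $\C$ or $L^\infty[0,1]$ as required.

\medskip
(V) \emph{The types.} A branch without junctions gives one orbit in $\Omega_0$, and hence a summand $B(\ell^2)$ of $M$.

Consider a branch with $k$-junctions, and let $e_0$ be its first edge. The paths that start at $e_0$ and never use $\bar e_0$ meet almost every orbit converging into this branch. On this set of paths, the Radon--Nikodym cocycle is a power of $\la$ times the weight of a closed path in the branch. It therefore takes values in $\Lambda_k$. For finite $k$, it follows that almost every factor $N$ in this summand has Connes invariant $S(N)\subset\Lambda_k\cup\{0\}$.

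For the reverse inclusion, note first that $\log\la$ is a period of the flow of weights, by Section 5. Let $A$ be the set of edges that arrive at $o$ from the stem, in the lollipops of this branch. At each $k$-junction the probability of entering the stem is bounded below. So almost every path converging into the branch visits $A$ infinitely often.

For $e\in A$, equation \eqref{three} gives an arrow $\tau$ of level $1$ from $e$ to $\bar e$. Its probability does not depend on $e$, since the lollipops are identical. There is also a path $\tau'$ from $e$ to $\bar e$ that goes once around the cycle using arrows of level $0$. We have $\omega(\tau)=\mu_e\la$ and $\omega(\tau')=\mu_er$. By Lemma \ref{period}, $\log(r/\la)$ is a period.

Since $l$ is even, $\la$ and $r/\la$ generate $\Lambda_k$. So $\Lambda_k\subset S(N)$ for almost every $N$. For finite $k$, this shows that $N$ is of type III$_{\la^{1/k}}$. For $k=\infty$, the group $\Lambda_k$ is dense, so $N$ is of type III$_1$. By injectivity, the corresponding summand of $M$ is $R_k$ or $L^\infty[0,1]\otimes R_k$. This proves Theorem \ref{exist}. \qed

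\end{document}
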